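# The second-order term in quickest change detection with controlled sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** An observer chooses one of finitely many experiments at each step. It must detect a change to one of finitely many regimes, with mean time to false alarm at least $\gamma$. The optimal delay was known only to first order, except in special cases. We show that it is $(\log\gamma+(c+o(1))\log\log\gamma)/I$ and determine $c$ under both Pollak's and Lorden's criteria. This characterizes the models in which one procedure comes within a constant of the oracle delay in every regime. In all other models the two criteria have different second-order terms. For the standard multi-stream model we obtain both constants in closed form.

## 1. The problem and previous work

Let $\mathcal A$ be a finite set of actions and $\Theta$ a finite set of post-change parameters, with $0\notin\Theta$. At time $n$ the observer chooses $A_n\in\mathcal A$, using the past and fresh randomization, and observes $X_n$. Let $\mathcal F_n$ be the history through time $n$. Under $P_\nu^\theta$, the conditional density of $X_n$ is $f^0_{A_n}$ for $n\le\nu$ and $f^\theta_{A_n}$ for $n>\nu$. Under $P_\infty$ there is no change.

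We assume the following.

- For each $a$, the densities $f_a^\theta$, $\theta\in\Theta\cup\{0\}$, are mutually absolutely continuous. Their log-ratios are square integrable under every $f_a^\theta$ with $\theta\in\Theta$.
- Any two distinct elements of $\Theta\cup\{0\}$ have different laws under some action.

Write
$$D_a(\theta,\lambda)=D(f_a^\theta\|f_a^\lambda),\qquad I_\theta=\max_aD_a(\theta,0),\qquad \Delta_a^\theta=I_\theta-D_a(\theta,0),$$
and let $\mathcal A_\theta=\{a:\Delta^\theta_a=0\}$ be the set of optimal actions.

A *procedure* is a sampling rule together with a stopping time $T\ge1$ satisfying $E_\infty T\ge\gamma$. Pollak's and Lorden's delays are
$$J^{\rm P}_\theta=\sup_\nu E_\nu^\theta[T-\nu\mid T>\nu]\ \le\ J^{\rm L}_\theta=\sup_\nu\operatorname{ess\,sup}E_\nu^\theta[(T-\nu)^+\mid\mathcal F_\nu].$$
For $\bullet\in\{{\rm P},{\rm L}\}$ put
$$b=\log\gamma,\qquad r^\bullet_\theta=I_\theta J^\bullet_\theta-b .$$
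If $\theta$ is known, the optimal excess $r_\theta^\bullet$ is $O(1)$. A family of procedures, indexed by $\gamma$, is *second-order optimal* if $r_\theta^\bullet=O(1)$ for every $\theta$.

**Best previous results.**

- The problem goes back to Gopalan, Lakshminarayanan and Saligrama [8]. Veeravalli, Fellouris and Moustakides [15] gave the Lorden formulation and proved first-order optimality, $r^{\rm L}_\theta=o(b)$.
- For several streams of which an arbitrary subset changes, Huang, Gerogiannis, Bose and Veeravalli [10] proved first-order optimality under sub-Gaussian assumptions. Optimizing the window length in their bound gives $r_\theta^{\rm L}=O(\sqrt{b\log b})$. The guarantees in [4, 11, 13] for related models are also stated at first order.
- Bounded excess was known when all streams are observed (Fellouris and Sokolov [6]), and under sampling control when exactly one stream changes (Xu, Mei and Moustakides [16]). See [4, 5] for related bounds with homogeneous streams.

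To our knowledge it was not known whether second-order optimality is possible in general, and no unbounded lower bound on the excess was known for finite $\Theta$.

## 2. Results

The *hidden alternatives* to $\theta$ are
$$B(\theta)=\{\lambda\in\Theta:\ I_\lambda>I_\theta,\ \ D_a(\theta,\lambda)=0\text{ for all }a\in\mathcal A_\theta\}.$$
For $\lambda\in B(\theta)$ let $\kappa_{\theta\lambda}=I_\lambda/(I_\lambda-I_\theta)>1$. Both constants below are zero when $B(\theta)=\emptyset$.

The Pollak constant is
$$c^{\rm P}(\theta)=\min\Big\{\sum_a\eta_a\Delta_a^\theta:\ \eta\ge0,\ \sum_a\eta_aD_a(\theta,\lambda)\ge1\ \ \forall\lambda\in B(\theta)\Big\}.\tag{1}$$
This is the regret program of Agrawal, Teneketzis and Anantharam [1] (see also [9, 12]), with information as the reward.

The Lorden constant needs a new definition. A *plan* is an adaptive, possibly randomized experiment with a fixed number $n$ of steps, run under a constant parameter. Its history after $k$ steps is $\mathcal G_k$, and $\mathcal G_0$ may contain initial randomization. A plan also specifies bounded $\mathcal G_k$-measurable *waits* $w_k\ge0$ for $0\le k\le n$. A wait will represent time spent on optimal actions, measured on a logarithmic scale.

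Let $s=\sum_kw_k$, and let $N_a$ count the uses of action $a$. The plan is *admissible for* $\theta$ if
$$E_\lambda[e^{w_k+\dots+w_n}\mid\mathcal G_k]\le\kappa_{\theta\lambda}\quad\text{a.s., for all }k\text{ and all }\lambda\in B(\theta).\tag{2}$$
Define
$$c^{\rm L}(\theta)=\lim_{u\to\infty}\ \inf\Big\{\frac{\sum_a\Delta_a^\theta E_\theta N_a}{E_\theta s}:\ \text{admissible plans with }E_\theta s\ge u\Big\}.$$
The limit exists because the infimum is nondecreasing in $u$.

**Theorem 1.** Let $\bullet\in\{{\rm P},{\rm L}\}$.

(a) Fix $\theta$ and $0<\alpha<1$. If a family of procedures has $r_\lambda^\bullet=O(b^\alpha)$ for every $\lambda\in B(\theta)$, then
$$\liminf_{\gamma\to\infty}r_\theta^\bullet/\log b\ge(1-\alpha)c^\bullet(\theta).$$

(b) For every $\varepsilon>0$ there are a constant $C_\varepsilon$ and a family of procedures such that, for all $\theta\in\Theta$ and $b\ge2$,
$$r_\theta^\bullet\le(1+\varepsilon)c^\bullet(\theta)\log b+C_\varepsilon .$$

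Some hypothesis is needed in (a), since a procedure could be tailored to $\theta$. As in bandit theory, call a family *uniformly good* if all its excesses are $O(b^\alpha)$ for every $\alpha>0$. Letting $\varepsilon\to0$ slowly in (b), the optimal delay among such families is
$$J_\theta^\bullet=\frac{\log\gamma+(c^\bullet(\theta)+o(1))\log\log\gamma}{I_\theta},$$
and one family attains it for all $\theta$ simultaneously.

**Theorem 2.** If $B(\theta)\neq\emptyset$, then $0<c^{\rm P}(\theta)<c^{\rm L}(\theta)<\infty$. More precisely, $c^{\rm L}(\theta)$ is at least the value of (1) with each right-hand side $1$ replaced by $I_\lambda/I_\theta$.

**Corollary.** Under either criterion, a second-order optimal family exists if and only if $B(\theta)=\emptyset$ for all $\theta$.

In the *multi-stream model* of [10], action $a$ samples stream $a$. The parameter is an arbitrary nonempty set $S$ of streams, each of which changes from $f_a^0$ to $f_a^1$. Put $I_a=D(f_a^1\|f_a^0)$, so that $I_S=\max_{a\in S}I_a$. Consider the random walk with steps $\log(f_a^1/f_a^0)(X)$, $X\sim f_a^0$, and let $-\chi_a$ be its first negative value.

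**Theorem 3.** In the multi-stream model,
$$c^{\rm P}(S)=\sum_{a:I_a>I_S}\frac{I_S}{D(f_a^0\|f_a^1)},\qquad c^{\rm L}(S)=\sum_{a:I_a>I_S}\frac{I_S}{D(f_a^0\|f_a^1)}\cdot\frac{E\chi_a}{E(\chi_a\wedge h_a)},$$
where $h_a\in(0,\operatorname{ess\,sup}\chi_a)$ is the unique root of
$$e^{h}\,\frac{1-Ee^{-\chi_a}}{1-Ee^{-(\chi_a-h)^+}}=\frac{I_a}{I_a-I_S}.\tag{3}$$

So second-order optimality is possible in this model exactly when all the $I_a$ are equal.

For example, let the streams be exponential, with rate changing from $1$ to $\mu_a>1$. Then $\chi_a$ is exponential with mean $\mu_a-1$, and
$$E(\chi_a\wedge h_a)/E\chi_a=1-(1-I_S/I_a)^{1/\mu_a}.$$
For two streams with $\mu=(2,3)$ and $S=\{1\}$, this gives $c^{\rm P}\approx0.214$ and $c^{\rm L}\approx1.195$.

**Method.** The upper bound uses the key idea of Banerjee and Veeravalli [3]. One mechanism controls the observations and a separate statistic raises the alarm. False alarms are then controlled regardless of the sampling, and after the change the controller fails only a geometric number of times. Their DECuSum controller [2, 3] skips samples in proportion to a truncated undershoot. Run in logarithmic time, it turns out to be the optimal plan in Theorem 3.

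**Conventions.** Constants $C$ may depend on the model and on $\varepsilon$, but not on $\gamma$, $\nu$ or the history. We use two standard facts.

- *Ville's inequality:* a nonnegative martingale started at $1$ ever reaches $x$ with probability at most $1/x$.
- *Hájek–Rényi inequality:* a centered martingale with bounded increment variances satisfies $P(\exists t\ge m:|M_t|>xt)\le C/(x^2m)$.

A *check of $\vartheta$ at level $x$* draws actions uniformly from $\mathcal A$. It ends when, for every $\lambda\in\Theta\setminus\{\vartheta\}$, its log-likelihood ratio of $\vartheta$ against $\lambda$ is at least $x$. It has two properties.

- **(C1)** Under $\vartheta$, its expected length is at most $C_0(1+x)$, where $C_0$ depends only on the model. This follows from the Hsu–Robbins theorem: a finite-variance random walk with drift $\mu>0$ has $\sum_tP(S_t<\mu t/2)<\infty$.
- **(C2)** Under $\lambda\in\Theta\setminus\{\vartheta\}$, it ends with probability at most $e^{-x}$, by Ville's inequality.

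## 3. Proof of Theorem 1(a)

Truncating $T$ does not increase either delay, so we may assume $\gamma\le\bar\gamma:=E_\infty T<\infty$. As in [14], we weight change points by their survival probabilities:
$$Q_\theta(\nu=k,\ \cdot\,)=P_k^\theta(\,\cdot\,,\ T>k)/\bar\gamma,\qquad k\ge0.$$
The joint law $Q$ of $\nu$ and the history through $\nu$ does not depend on $\theta$. Set
$$\tau=T-\nu,\qquad Z^\theta_{k,n}=\sum_{t=k+1}^n\log\frac{f^\theta_{A_t}}{f^0_{A_t}}(X_t),\qquad\rho_\theta=E_{Q_\theta}\sum_{t=\nu+1}^T\Delta^\theta_{A_t}.$$
Suppose $J_\theta^{\rm P}<\infty$. For $\mathcal F_T$-measurable $Y_k\ge0$, a change of measure gives
$$E_{Q_\theta}Y_\nu=\bar\gamma^{-1}E_\infty\sum_{k<T}e^{Z^\theta_{k,T}}Y_k.\tag{4}$$

### 3.1 Excess delay dominates regret

The usual lower-bound argument loses a multiple of $\log b$, which is the size of the term we want. The next lemma avoids that loss.

**Lemma 4.** Every procedure satisfies $r_\theta^{\rm P}\ge\rho_\theta-3\log(1+\rho_\theta)-C$.

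*Proof.* Write $E=E_{Q_\theta}$, $Z=Z^\theta$ and $R_n=\sum_{k<n}e^{Z_{k,n}}$. Wald's identity gives
$$I_\theta J_\theta^{\rm P}\ge I_\theta E\tau=EZ_{\nu,T}+\rho_\theta.$$
By (4), $E[1/R_T]=1/\bar\gamma$, so $E\log R_T\ge b$ by Jensen's inequality. With $F=\sum_{k=\nu}^{T-1}e^{-Z_{\nu,k}}\ge1$, we have $R_Te^{-Z_{\nu,T}}=R_\nu+F\le(1+R_\nu)F$. Therefore
$$r_\theta^{\rm P}\ge\rho_\theta-E\log F-E\log(1+R_\nu).\tag{5}$$

Let $o_k=\mathbf 1\{A_{k+1}\in\mathcal A_\theta\}$ and $N=\sum_{k=\nu}^{T-1}(1-o_k)$, so that $EN\le C\rho_\theta$. Let $\beta=\max_{a\in\mathcal A_\theta}\int\sqrt{f_a^\theta f_a^0}<1$.

*The term $F$.* The process $Y_k=e^{-Z_{\nu,k}/2}$ has conditional drift at most $-(1-\beta)o_kY_k$. Hence $G=\sum_{k=\nu}^{T-1}o_kY_k$ has $EG\le1/(1-\beta)$. By Ville's inequality, $M=\sup_{k\ge\nu}Y_k^2\ge1$ has $E\log M\le1$. Since
$$F\le G^2+MN\le M(1+G)^2(1+N),$$
we get $E\log F\le C+\log(1+EN)$.

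*The term $R_\nu$.* Under $P_\infty$, the drift of $\sqrt{R_k}$ given $\mathcal F_k$ and $A_{k+1}$ is at most $1-(1-\beta)o_k\sqrt{1+R_k}$. Hence
$$E_\infty\sum_{k<T}o_k\sqrt{1+R_k}\le\bar\gamma/(1-\beta).$$
Since $1+R_k=\sum_{j\le k}e^{Z_{j,k}}$, a change of measure also gives
$$E_\infty\sum_{k<T}(1-o_k)(1+R_k)=\bar\gamma\,EN.$$
Thus $E\sqrt{1+R_\nu}\le1/(1-\beta)+EN$, and so $E\log(1+R_\nu)\le C+2\log(1+EN)$. Substitute both bounds into (5). ∎

This proves (a) when $B(\theta)=\emptyset$. Now assume $B(\theta)\ne\emptyset$. Pass to a sequence of $\gamma$ attaining the liminf, which we may suppose finite. By Lemma 4, $\rho_\theta=O(\log b)$, and it suffices to prove the lower bound for $\rho_\theta$.

Extend the sampling rule beyond $T$ by an action in $\mathcal A_\theta$, and put $n=\lfloor b/(4I_\theta)\rfloor$. The drift of $Z^\theta$ is at most $I_\theta$. By (4) and Kolmogorov's inequality,
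$$Q_\theta(\tau\le n)\le Q_\theta\Big(\max_{m\le n}Z^\theta_{\nu,\nu+m}>b/2\Big)+ne^{b/2}/\gamma\longrightarrow0.\tag{6}$$

### 3.2 Pollak's criterion

We use the data-processing form of the Lai–Robbins argument [7]. Let $\mathcal E$ be the event that $\tau>n$ and at least half of the first $n$ post-change actions lie in $\mathcal A_\theta$. By (6) and Markov's inequality, $Q_\theta(\mathcal E)\to1$.

Let $\lambda\in B(\theta)$. Every $a\in\mathcal A_\theta$ has $\Delta_a^\lambda=I_\lambda-I_\theta$, and Lemma 4 gives $\rho_\lambda=O(b^\alpha)$. Hence $Q_\lambda(\mathcal E)=O(b^{\alpha-1})$.

Let $N_a$ count the uses of $a$ in $(\nu,T]$. The chain rule and data processing, applied to the history through $\nu+n$, give
$$\sum_aE_{Q_\theta}N_a\,D_a(\theta,\lambda)\ge Q_\theta(\mathcal E)\log\frac1{Q_\lambda(\mathcal E)}-\log2\ge(1-\alpha-o(1))\log b.$$
By (1), $\rho_\theta\ge(1-\alpha-o(1))c^{\rm P}(\theta)\log b$.

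### 3.3 Lorden's criterion

We extract an admissible plan from the procedure. For $\lambda\in B(\theta)$ let
$$V_k^\lambda=E_k^\lambda\Big[\sum_{t=k+1}^T\Delta^\lambda_{A_t}\Bigm|\mathcal F_k\Big],$$
which vanishes on $\{T\le k\}$. We claim that
$$Q(V_\nu^\lambda>x)\le(1+J_\lambda^{\rm L})^2\exp(r_\lambda^{\rm L}-x).\tag{7}$$

Let $\mathcal E=\{V^\lambda_\nu>x\}$ have positive probability. Lorden's criterion and Wald's identity give $E_{Q_\lambda}[\tau\mid\mathcal E]\le J_\lambda^{\rm L}$ and $E_{Q_\lambda}[Z^\lambda_{\nu,T}\mid\mathcal E]\le b+r_\lambda^{\rm L}-x$. By (4), $E_{Q_\lambda}[e^{-Z^\lambda_{\nu,T}}(1+\tau)^{-2}]\le1/\gamma$. Jensen's inequality therefore yields
$$b+\log Q(\mathcal E)\le E_{Q_\lambda}[Z^\lambda_{\nu,T}+2\log(1+\tau)\mid\mathcal E],$$
and (7) follows.

Fix $\varepsilon>0$ and $\alpha'\in(\alpha,1)$, and put $m_0=\lceil b^{\alpha'}\rceil$. Let $\sigma$ be the first $m\in[m_0,n]$ with $V^\lambda_{\nu+m}>(1+\varepsilon)mI_\theta$ for some $\lambda\in B(\theta)$. Set $\sigma=\infty$ if there is none.

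Changing measure and shifting the summation index gives, for $x>0$,
$$Q_\theta(Z^\theta_{\nu,\nu+m}\le y,\ V^\lambda_{\nu+m}>x)\le e^yQ(V^\lambda_\nu>x).$$
Take $y=(1+\varepsilon/2)mI_\theta$. By the Hájek–Rényi inequality and (7),
$$Q_\theta(\sigma<\infty)\le C/m_0+Cb^3\exp(Cb^\alpha-\varepsilon m_0I_\theta/2)\longrightarrow0.\tag{8}$$

Define a plan as follows. Its initial randomization draws $\nu$ and the history through $\nu+m_0$ from $Q_\theta$, and its initial wait is zero. It then follows the procedure for steps $m=m_0+1,\dots,n$. After step $m$ it waits $\log\frac m{m-1}$ if $m\le\tau\wedge\sigma$ and $A_{\nu+m}\in\mathcal A_\theta$. All other waits are zero.

If $j$ of the steps after $m$ have nonzero waits, those waits sum to at most $\log(1+j/m)$. Under $\lambda$, the conditional mean of $j$ is at most $V^\lambda_{\nu+m}/(I_\lambda-I_\theta)$, and $j=0$ if $m\ge\sigma$. With $\kappa=\kappa_{\theta\lambda}$, the left side of (2) is therefore at most
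$$(1+1/m_0)\big(1+(1+\varepsilon)(\kappa-1)\big)\le(1+1/m_0)\kappa^{1+\varepsilon}\le\kappa^{1+2\varepsilon}$$
for large $b$. By Jensen's inequality, dividing all waits by $1+2\varepsilon$ makes the plan admissible.

The resulting plan has $\sum_a\Delta^\theta_aE_\theta N_a\le\rho_\theta$. By (6) and (8),
$$(1+2\varepsilon)E_\theta s\ge Q_\theta(\tau>n,\sigma=\infty)\log(n/m_0)-C\rho_\theta/m_0=(1-\alpha'-o(1))\log b.$$
Hence $\liminf\rho_\theta/\log b\ge(1-\alpha')c^{\rm L}(\theta)/(1+2\varepsilon)$. Let $\varepsilon\downarrow0$ and $\alpha'\downarrow\alpha$. ∎

## 4. Proof of Theorem 1(b)

This section uses Theorem 2, which is proved independently in Section 5. Fix $\varepsilon\in(0,1/4)$. Constants in $O(\cdot)$ depend only on the model.

### 4.1 The procedure

The controller operates in *runs*. Each run draws a *guess* $\vartheta$ uniformly from $\Theta$ and keeps it until the run is killed. A fresh run then starts. Let $\vartheta_n$ be the guess used at time $n$.

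**Detector.** The detector is not reset between runs. Put $W_0=0$ and
$$\xi_n=\log\frac{f_{A_n}^{\vartheta_n}}{f_{A_n}^0}(X_n),\qquad W_n=(W_{n-1}+\xi_n)^+,\qquad T=\inf\{n:W_n\ge b\}.$$
As in [15, Lemma 1], let $R_0=0$ and $R_n=(1+R_{n-1})e^{\xi_n}$. Then $R_n-n$ is a $P_\infty$-martingale and $R_T\ge\gamma$ on $\{T<\infty\}$. Hence $E_\infty T\ge\gamma$. The controller never uses $W$, and we let it continue after $T$.

**Controller.** An *exploitation step* draws an action uniformly from $\mathcal A_\vartheta$. If $B(\vartheta)=\emptyset$, the run is a single infinite period of exploitation steps.

Otherwise the run keeps a clock $z$, initially $1$, and repeats the following *period*.

1. Execute a fresh copy of a plan $\Pi_\vartheta$. A wait $w$ means taking $\lfloor ze^w\rfloor-\lfloor z\rfloor$ exploitation steps and then replacing $z$ by $ze^w$. The plan ignores the observations from these steps.
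2. Perform a check of $\vartheta$ at level $H+\zeta$, where $\zeta\ge0$ depends on the plan's data.

Number the steps of a run from $1$. The run is killed after step $t$ if either of the following holds.

- **(K1)** $\sum_{i\le t}\xi_i<(1-\delta)I_\vartheta t-K$.
- **(K2)** For some $\lambda\in\Theta$ and some $j\le t$ in the current period, $\sum_{i=j}^t\log(f_{A_i}^\lambda/f_{A_i}^\vartheta)(X_i)>K+2\log t$.

By (K1), if the run alive at time $n$ has taken $m$ steps, then
$$W_n\ge(1-\delta)I_\vartheta m-K.\tag{9}$$
Under Lorden's criterion, this accumulated evidence will pay for a misleading pre-change history.

**Parameters.** Choose $H\ge1$ and $\delta\in(0,1/2)$ so that every $\kappa=\kappa_{\vartheta\lambda}$ satisfies
$$\kappa^{1-\varepsilon}(1+e^{-H}\kappa)\le\kappa^{1-\varepsilon/2},\qquad\kappa^{1-\varepsilon/2}-1\le(1-2\delta)(\kappa-1).\tag{10}$$
For a large number $u$, choose $\Pi_\vartheta$ according to the criterion.

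- *Version L.* Take an admissible plan with $E_\vartheta s\ge u$ and cost ratio at most $c^{\rm L}(\vartheta)+\varepsilon$. Multiply its waits by $1-\varepsilon$, and put $\zeta=0$. By Jensen's inequality, (2) now holds with $\kappa^{1-\varepsilon}$ in place of $\kappa$.
- *Version P.* Take a minimizer $\eta$ of (1) with $\eta_a=1$ on $\mathcal A_\vartheta$. Wait $u$, then take $\lceil u\sum_a\eta_a\rceil$ steps, drawing each action afresh with probabilities proportional to $\eta$. Let $L_\lambda$ be the log-likelihood ratio of $\vartheta$ against $\lambda$ over these steps. Put $\zeta=\max_{\lambda\in B(\vartheta)}(u-L_\lambda)^+$. Under $\vartheta$, each such $L_\lambda$ has mean at least $u$ and variance $O(u)$, so $E_\vartheta\zeta=O(\sqrt u)$.

The constant $K$ is chosen last, in Lemma 6.

After a change to $\theta$, the mean of $\xi_n$ given the past, $\vartheta_n$ and $A_n$ is $I_\theta-d_n$. Here the *deficit* is
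$$d_n=\Delta^\theta_{A_n}+D_{A_n}(\theta,\vartheta_n)\in[0,C].$$
By (C1), we can fix $u$ so large that, whenever $B(\theta)\neq\emptyset$, a full period with the correct guess $\theta$ satisfies
$$\text{expected total deficit}\le c'_\theta E_\theta s,\qquad c'_\theta=c^\bullet(\theta)+O(\varepsilon).\tag{11}$$
If $B(\theta)=\emptyset$, correct runs have no deficit, and we set $c'_\theta=0$.

### 4.2 Three lemmas

**Lemma 5 (passage time).** Let $S_t=\xi_1+\dots+\xi_t$. Suppose the conditional laws of the increments belong to a fixed finite set of square-integrable laws, with means $I-d_t$, where $I>0$ and $d_t\ge0$. Let $x\ge0$, and let $\tau$ be a bounded stopping time with $S_t\le x$ for all $t<\tau$. Then, with $\mathcal D=E\sum_{t\le\tau}d_t$,
$$IE\tau\le x+\mathcal D+C(1+\sqrt{\mathcal D}).$$

*Proof.* Since $IE\tau=ES_\tau+\mathcal D$, it suffices to bound the overshoot. For $v\ge0$ let $\sigma_v=\tau\wedge\inf\{t\ge0:S_t\ge x-v\}$ and $n(v)=E(\tau-\sigma_v)$.

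Apply Wald's identity between $\sigma_v$ and $\tau$, and bound the last increment by the square root of the sum of squared increments. This gives $I\,n(v)\le v+C\sqrt{n(v)}+\mathcal D$, so $n(v)\le C(1+v+\mathcal D)$.

Let $\bar F$ be the sum of the upper tail functions of the finitely many laws. For $q\ge1$,
$$S_\tau-x-q\le\sum_{t<\tau}\big(\xi_{t+1}-q-(x-S_t)\big)^+.$$
The expected number of $t<\tau$ with $x-S_t\le v$ is at most $n(v)$. So the right side has expectation at most
$$\int_0^\infty\bar F(q+v)\,n(v)\,dv\le C(1+\mathcal D/q).$$
Take $q=1+\sqrt{\mathcal D}$. ∎

**Lemma 6 (correct runs).** There are $t_0$ and $K$ with the following properties. Suppose a run with guess $\theta$ begins a period, and all further data follow $\theta$. Conditionally on any past:

(i) For a bounded stopping time $t$ not exceeding the remaining lifetime, the expected deficit in the next $t$ steps is at most $c'_\theta E\log(2+t)+C$.

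(ii) The probability that the run is killed more than $t_0$ steps later is at most $\varepsilon$. If the run is fresh, the probability that it is ever killed is at most $\varepsilon$.

*Proof.* Switch off the killing rules. This does not alter the run up to its killing time.

(i) Assume $B(\theta)\neq\emptyset$. The pairs (deficit, total wait) of successive periods are i.i.d. By (11) and Wald's identity, the expected deficit is at most $c'_\theta$ times the expected total wait of the periods begun.

Completed periods with total wait $\Sigma$ contain at least $z(e^\Sigma-1)-1\ge e^\Sigma-2$ steps, so $\Sigma\le\log(2+t)$. The wait of the last period is bounded.

(ii) Use (i) with Markov's inequality at dyadic times, and the Hájek–Rényi inequality for the martingale part. They show that the next $t$ increments $\xi$ sum to less than $(1-\delta)I_\theta t$ for some $t>t_0$ with probability at most $C(\log t_0)/t_0$. This $C$ does not depend on $K$. Choose $t_0$ to make the bound at most $\varepsilon/3$. Since the run is currently alive, this bounds the probability of (K1) after more than $t_0$ steps.

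By Ville's inequality, (K2) has probability at most $|\Theta|e^{-K}\sum_jj^{-2}$. For a fresh run, the probability of (K1) within $t_0$ steps tends to zero as $K\to\infty$. Choose $K$ to make both at most $\varepsilon/3$. ∎

**Lemma 7 (arbitrary histories).** Suppose a live run with guess $\vartheta$ has taken $m\ge0$ steps, and all further data follow $\theta$. Conditionally on the past:

(i) If $\vartheta=\theta$, the expected deficit in the rest of the current period is at most $C\log(2+m)$.

(ii) If $\vartheta\ne\theta$, the expected deficit in the rest of the run is at most
$$\Phi(m)=\begin{cases}C(1+m)&\text{in version P},\\(1-2\delta)I_\vartheta m+C\log(2+m)&\text{in version L}.\end{cases}$$

*Proof.* (i) Exploitation has no deficit, and the number of plan steps is bounded. By (K2), the log-likelihood ratios in favor of $\vartheta$ accumulated so far in the current plan and in the current check are at least $-K-2\log(1+m)$. Thus $E\zeta\le C\log(2+m)$, and (C1) bounds the rest of the check.

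(ii) Call $\theta$ *visible* if it differs from $\vartheta$ under some action in $\mathcal A_\vartheta$. If $\theta$ is invisible, an exploitation step has deficit $I_\theta-I_\vartheta$, which is zero unless $\theta\in B(\vartheta)$. In particular, there is nothing to prove if $\theta$ is invisible and $B(\vartheta)=\emptyset$.

Let $\sigma$ be the remaining lifetime, truncated at an arbitrary constant. Let $G$ be the number of periods it meets. By (C2), $EG^2\le C$. Put $y=\sigma$ if $\theta$ is visible. Otherwise let $y$ count only the plan and check steps among these $\sigma$ steps.

*Step 1: $Ey\le C\log(2+m)$.* Let $Y$ be the log-likelihood ratio of $\theta$ against $\vartheta$ over the $\sigma$ steps. Steps not counted in $y$ contribute zero. There are at most $CG$ plan steps, and they have nonnegative drift. Every other counted step has drift bounded below by a positive constant, because its action is drawn uniformly. Hence $Ey\le C(1+EY)$.

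Apply (K2) in each period, and bound the last increment as in Lemma 5. This gives
$$EY\le E[G(K+2\log(m+\sigma))]+C\sqrt{Ey}.$$
The clock before the current wait satisfies $z\le m+2$. So in both cases $\sigma\le y+(m+2)e^{CG}$, and
$$\log(m+\sigma)\le\log(2+m)+CG+\sqrt y.$$
By Cauchy–Schwarz, $Ey\le C\log(2+m)+C\sqrt{Ey}$. This proves Step 1 uniformly in the truncation.

*Step 2: exploitation when $\theta\in B(\vartheta)$.* Let $\Sigma$ be the sum of the current wait, if any, and all later waits of the run. At most $(m+2)(e^\Sigma-1)+1$ exploitation steps remain.

In version P, (C2) shows that a new period is completed with probability at most
$$E_\theta e^{-H-\zeta}\le e^{-H-u}E_\theta e^{L_\theta}=e^{-H-u}.$$
Each period has total wait $u$, so $Ee^\Sigma\le C$.

In version L, put $\kappa=\kappa_{\vartheta\theta}$. The remaining waits of any plan have exponential moment at most $\kappa^{1-\varepsilon}$. By mutual absolute continuity, this also holds for a plan begun before the change. Each new check is completed with conditional probability at most $e^{-H}$. Induction on the number of periods, using (10), gives $Ee^\Sigma\le\kappa^{1-\varepsilon/2}$.

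Since $(I_\theta-I_\vartheta)(\kappa-1)=I_\vartheta$, the second inequality in (10) bounds the expected exploitation deficit by $(1-2\delta)I_\vartheta m+C$. ∎

### 4.3 The delay

Work under $P_\nu^\theta$, conditionally on $\mathcal F_\nu$, on the event $T>\nu$. Suppose the current run has taken $m$ steps. Let $\tau=(T-\nu)\wedge k$ and $x=E\tau$, and let $\mathcal D$ be the expected deficit in these $\tau$ steps.

Each fresh run is correct and never killed with probability at least $(1-\varepsilon)/|\Theta|$. So the expected number of fresh runs is at most $2|\Theta|$. This is the geometric-cycle argument of [3]. By Lemma 7, fresh wrong runs contribute at most $C$ to $\mathcal D$.

Let $N$ count the fresh correct runs. Count the current run as well if it is correct and lives more than $t_0$ steps beyond its current period. Lemma 6(ii) gives $P(N>j)\le2\varepsilon^j$ for $j\ge1$, so $EN^2\le1+O(\varepsilon)$. Lemmas 6 and 7 now yield
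$$\mathcal D\le\Phi(m)+c'_\theta E[N\log(e+\tau)]+C\le\Phi(m)+(1+O(\varepsilon))c'_\theta\log(e+x)+C.$$
The last step uses Cauchy–Schwarz and the concavity of $\log^2(e+\cdot)$.

Apply Lemma 5 at level $b-W_\nu$. With $c''=(1+O(\varepsilon))c'_\theta$, we obtain
$$I_\theta x\le b+\big[\Phi(m)+C\sqrt{\Phi(m)}-W_\nu\big]+c''\log(e+x)+C.\tag{12}$$

*Version L.* By (9), the bracket is at most $-\delta I_\vartheta m+C\sqrt{1+m}\le C$, for every history.

*Version P.* Every action lies in $\mathcal A_{\vartheta_n}$ with conditional probability bounded away from zero. Hence $E_\infty[e^{\xi_{n+1}/2}\mid\mathcal F_n]\le\beta'$ for some constant $\beta'<1$. Conditioning on $W_{n+1}<b$ can only lower the mean of $e^{W_{n+1}/2}$, so
$$E_\infty[e^{W_{n+1}/2}\mid T>n+1]\le1+\beta' E_\infty[e^{W_n/2}\mid T>n].$$
These means are therefore at most $1/(1-\beta')$. By (9), $E_\infty[m\mid T>\nu]\le C$. Average (12) over $\{T>\nu\}$ and apply Jensen's inequality.

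In both versions, the relevant truncated mean delay satisfies $I_\theta x\le b+c''\log(e+x)+C$. Thus $x\le Cb$, and then $I_\theta x\le b+c''\log b+C$. Let $k\to\infty$.

Finally, $c''=0$ if $B(\theta)=\emptyset$, and otherwise $c''=(1+O(\varepsilon))c^\bullet(\theta)$. Renaming $\varepsilon$ completes the proof. ∎

## 5. The constants

**Lemma 8.** Let $\lambda\in B(\theta)$ and $\kappa=\kappa_{\theta\lambda}$. Suppose a concave nondecreasing $U:(1,\kappa]\to\mathbb R$ and numbers $g_a$ satisfy:

- **(V1)** $U(e^wY)\ge U(Y)+w$ whenever $1<Y\le e^wY\le\kappa$.
- **(V2)** $\int U(\varphi)f_a^\theta\le U\big(\int\varphi f_a^\lambda\big)+g_a$ for every $a$ and every measurable $\varphi$ with values in a compact subset of $(1,\kappa]$.

Then for $0<\varepsilon<1$, every plan admissible for $\theta$ satisfies
$$(1-\varepsilon)E_\theta s\le\sum_ag_aE_\theta N_a+U(\kappa)-U(\kappa^\varepsilon).$$

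*Proof.* Put
$$Y_k=\kappa^\varepsilon E_\lambda[e^{(1-\varepsilon)(w_k+\dots+w_n)}\mid\mathcal G_k],\qquad\bar Y_k=e^{-(1-\varepsilon)w_k}Y_k.$$
By (2) and Jensen's inequality, both lie in $[\kappa^\varepsilon,\kappa]$. Also $\bar Y_n=\kappa^\varepsilon$, and $\bar Y_k=E_\lambda[Y_{k+1}\mid\mathcal G_k]$ for $k<n$.

By (V1), $(1-\varepsilon)w_k\le U(Y_k)-U(\bar Y_k)$. By (V2), with concavity to average over randomization,
$$E_\theta U(Y_{k+1})\le E_\theta U(\bar Y_k)+E_\theta g_{A_{k+1}}.$$
Sum over $k$. ∎

### Proof of Theorem 2

Program (1) is feasible by identifiability. Its value is positive because actions in $\mathcal A_\theta$ contribute nothing to its constraints.

Take $U(Y)=(I_\theta/I_\lambda)\log(Y-1)$ and $g_a=(I_\theta/I_\lambda)D_a(\theta,\lambda)$. Condition (V1) holds because $Y/(Y-1)\ge\kappa/(\kappa-1)=I_\lambda/I_\theta$. Condition (V2) is Jensen's inequality. Lemma 8 gives, for every $\lambda\in B(\theta)$,
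$$\sum_aD_a(\theta,\lambda)E_\theta N_a\ge(I_\lambda/I_\theta)\big((1-\varepsilon)E_\theta s-C\big).$$
Letting $E_\theta s\to\infty$ and then $\varepsilon\to0$ proves the stated lower bound. That bound exceeds $c^{\rm P}(\theta)$ because every $I_\lambda/I_\theta>1$.

For finiteness, choose $w>0$ and $H>0$ with $e^w(1+e^{-H}\kappa)\le\kappa$ for all $\kappa=\kappa_{\theta\lambda}$. Alternate a wait $w$ with a check of $\theta$ at level $H$, and stop after $n$ steps. By (C2) and induction on the number of checks, this plan is admissible. By (C1) and the renewal theorem, $E_\theta s$ grows linearly in $n$, while the cost is $O(n)$. ∎

### Proof of Theorem 3

Call a stream $a$ *stronger* if $I_a>I_S$. If there is none, then $B(S)=\emptyset$ and both formulas hold.

A stronger stream has $\Delta_a^S=I_S$. The set $S\cup\{a\}$ belongs to $B(S)$, and only action $a$ distinguishes it from $S$. Conversely, every member of $B(S)$ contains a stronger stream. So (1) is solved by $\eta_a=1/D(f_a^0\|f_a^1)$ on the stronger streams, which gives $c^{\rm P}(S)$.

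Now fix a stronger stream and drop its index. Write $\ell=\log(f^1/f^0)(X)$, let $E_0,E_1$ denote expectation under $f^0,f^1$, and let $\kappa$ be the right side of (3). The left side of (3) is continuous and strictly increasing from $1$ to $\infty$, so $h$ is well defined.

**Step 1: DECuSum in logarithmic time.** From state $x$, repeat the following. If $x<0$, wait $|x|\wedge h$ and reset $x$ to $0$. Then take a sample and add $\ell$ to the state.

Let $M(x)$ be the $E_1$-expectation of the exponential of the total wait, and put $M_0=M(0)$. Under $f^1$, the walk from $0$ becomes negative with undershoot in $dy$ with probability $e^{-y}P(\chi\in dy)$. Summing a geometric series gives
$$M_0=\frac{1-Ee^{-\chi}}{1-Ee^{-(\chi-h)^+}}=\kappa e^{-h}.\tag{13}$$
Thus $M(x)=\min(\kappa,e^{-x}M_0)$ for $x\le0$, and $M(x)=E_1M(x+\ell)$ for $x\ge0$.

Drive two copies, started at $x<x'$, with the same samples. The first has at least as large an undershoot at every step, and the differences sum to at most $x'-x$. Truncation at $h$ preserves both facts. Therefore $M$ is nonincreasing and $e^xM(x)$ is nondecreasing. It follows that $1\le M\le\kappa$, and that for $x<0$,
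$$E_1M(x+\ell)\le\min\big(\kappa,e^{-x}E_1M(\ell)\big)=M(x).\tag{14}$$

Under $f^0$, Wald's identity shows that a cycle has mean length $E\chi/D(f^0\|f^1)$. The long-run wait per sample is therefore
$$g=D(f^0\|f^1)\,E(\chi\wedge h)/E\chi.$$

**Step 2: the upper bound.** Run these rules for all stronger streams on one clock. Sample a stream whenever its pending wait is zero, breaking ties in a fixed order. Otherwise wait until some pending wait expires. Stop after $n$ samples.

Let $S'\in B(S)$, and let $a$ be its most informative stream. The plan's remaining wait is at most that of stream $a$, whose exponential moment under $S'$ is at most $I_a/(I_a-I_S)=\kappa_{SS'}$. So the plan is admissible.

Under $S$, the strong law and bounded convergence give $E_Ss/n\to(\sum_a1/g_a)^{-1}$, where the sum is over stronger streams. The cost is $nI_S$. Hence $c^{\rm L}(S)\le I_S\sum_a1/g_a$.

**Step 3: a dual function.** Define
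$$\Gamma(x)=-\frac1{M_0}\int_0^xe^z(M(z)-1)\,dz.$$
For $z>0$, Ville's inequality gives $M(z)-1\le\kappa e^{-z}$. So $\Gamma$ is Lipschitz. The function $\psi(x)=E_0\Gamma(x+\ell)-\Gamma(x)$ satisfies, almost everywhere,
$$\psi'(x)=e^x\big(M(x)-E_1M(x+\ell)\big)/M_0.$$
Thus $\psi$ is constant on $[0,\infty)$, and (14) gives $\psi\le\psi(0)$ everywhere.

Optional stopping over one cycle gives $\psi(0)\,E\chi/D(f^0\|f^1)=E\Gamma(-\chi)$. For $y\ge0$, direct integration gives
$$\Gamma(-y)=y\wedge h+\big(1-e^{-(y-h)^+}\big)-(1-e^{-y})/M_0.$$
By (13), $E\Gamma(-\chi)=E(\chi\wedge h)$. Hence $\psi\le g$.

**Step 4: the lower bound.** Put
$$F(x,Y)=\Gamma(x)+e^x(Y-1)/M_0,\qquad U(Y)=\inf_{x\in\mathbb R}F(x,Y).$$
The function $U$ is finite, concave and nondecreasing on $(1,\kappa]$. We verify the conditions of Lemma 8 for $\lambda=S\cup\{a\}$.

For every $x$,
$$E_0U(\varphi)\le E_0F(x+\ell,\varphi)\le g+F(x,E_1\varphi).$$
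Taking the infimum over $x$ gives (V2) for action $a$, with constant $g$. For all other actions the two laws coincide, so (V2) holds with constant $0$ by concavity.

For (V1), let $Y'=e^wY\le\kappa$. Since $M=\kappa$ on $(-\infty,-h]$, the function $F(\cdot,Y')$ is nonincreasing there. Its infimum may therefore be taken over $x\ge-h$. For such $x$,
$$F(x+w,Y)-F(x,Y')=-\frac1{M_0}\int_x^{x+w}e^zM(z)\,dz\le-w,$$
because $e^zM(z)\ge e^{-h}M(-h)=M_0$. This proves (V1).

Lemma 8 now gives $E_SN_a\ge((1-\varepsilon)E_Ss-C)/g_a$ for every stronger stream and every admissible plan. Multiply by $I_S$, sum over $a$, and let $E_Ss\to\infty$ and then $\varepsilon\to0$. This yields $c^{\rm L}(S)\ge I_S\sum_a1/g_a$, matching Step 2. ∎

## 6. Scope

Outside the multi-stream model, $c^{\rm L}$ is characterized variationally rather than in closed form. The constants $C_\varepsilon$ have not been optimized, and we make no claim about performance at moderate $\gamma$. Infinite parameter sets are not treated.
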